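\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Bielliptic Shimura curves]{A short proof of the classification of
bielliptic Shimura curves $X_0^D(N)$ with $N>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Padurariu and Saia which classifies the
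bielliptic involutions of the Shimura curves $X_0^D(N)$ with $D,N>1$. That these
involutions are of Atkin--Lehner type follows from reduction modulo $2$ when $DN$
is odd, and from genus theory when $DN$ is even. The level is bounded by counting
supersingular points. What remains is an evaluation of Ogg's fixed point formula,
which is printed in full and needs no computer.
\end{abstract}

\maketitle

\section{Introduction}

Let $D>1$ be a product of an even number of distinct primes, and let $N$ be a
positive integer coprime to $D$. The Shimura curve $X_0^D(N)$ over $\Q$ has no real
points, so the study of its algebraic points starts in degree $2$. A curve of genus
at least $2$ with infinitely many quadratic points is a double cover of a curve of
genus $0$ or $1$ \cite{HS91}. This paper concerns the second possibility.

\begin{definition}
Let $C$ be a curve of genus $g\ge1$ over a number field. A \textbf{bielliptic
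involution} of $C$ is an involution of $C_{\overline{\Q}}$ whose quotient has genus
one or, equivalently, one with exactly $2g-2$ fixed points. The curve is
\textbf{geometrically bielliptic} if it has such an involution.
\end{definition}

The hyperelliptic modular and Shimura curves were found by Ogg \cite{Ogg74,Ogg83}.
The bielliptic curves $X_0(N)$ were found by Bars \cite{Bars99}, and the bielliptic
curves $X_0^D(1)$ by Rotger \cite{Rot02}. The case $N>1$ is the main theorem of
Padurariu and Saia \cite{PS24}, which we state together with its converse.

\begin{theorem}[Padurariu--Saia]\label{thm:main}
Let $N>1$. An Atkin--Lehner involution $w_m$ of $X_0^D(N)$ is bielliptic if and only
if $(D,N,m)$ appears in Table~\ref{tab:answer}. If $(D,N)\ne(6,25),(10,9)$, then
$X_0^D(N)$ has no other bielliptic involution.
\end{theorem}

The proof in \cite{PS24} uses Abramovich's gonality bound and the classifications in
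level one to reach $357$ candidate pairs, which are then sieved in Magma. Other
involutions are excluded by a series of numerical criteria, chiefly those of
Kontogeorgis and Rotger \cite{KR08}. The pair $(34,7)$ needs its own argument, and
$(21,5)$ and $(22,7)$ need the theory of Humbert curves and computed decompositions of
Jacobians. Later work on Atkin--Lehner quotients of small genus \cite{PS25} and on
automorphism groups \cite{MPSS25} covers many more curves, also by computer.

We use none of these results. After recalling standard facts on Shimura curves in
\S\ref{sec:background} and on involutions in \S\ref{sec:involutions}, we prove
Theorem~\ref{thm:main} in \S\ref{sec:proof} in three steps.
\begin{itemize}
\item We show that bielliptic involutions are Atkin--Lehner involutions
(Proposition~\ref{prop:AL}) before listing any pairs and without examining any
individual curve. This is the main simplification.
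\item We count supersingular points at one good prime and one bad prime. This leaves
$110$ pairs, of which $46$ are in fact bielliptic.
\item We apply Ogg's fixed point formula. A single value of it decides $76$ of the
pairs.
\end{itemize}
A finite check thus remains, and all of its data appear in \S\ref{sec:count}. The
tables of \cite{PS24} also record rational points and ranks of the quotients. Those
belong to the second theorem of that paper and are not treated here.

The count at a good prime is Ogg's method \cite{Ogg74}, applied to bielliptic curves
in \cite{HS91,Rot02}, and the count at a bad prime adapts an argument of
\cite{Ogg75}. The idea of letting automorphisms act on CM points comes from
\cite{Rot02} and \cite[Theorem 1.6]{KR08}, where it gives a bound in terms of the
$2$-part of a class number. We use the Galois action to replace this by the order of
the $2$-torsion of the class group, which genus theory determines.

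\begin{table}[ht]
\caption{The bielliptic Atkin--Lehner involutions $w_m$ for $N>1$}\label{tab:answer}
\small
\begin{tabular}{|l|r|l||l|r|l||l|r|l|}\hline
$(D,N)$&$g$&$m$&$(D,N)$&$g$&$m$&$(D,N)$&$g$&$m$\\ \hline
(6,5)&1&3, 5, 15&(10,17)&7&170&(21,5)&5&15, 21, 105\\
(6,7)&1&2, 7, 14&(10,29)&11&290&(21,11)&13&231\\
(6,11)&3&6, 22, 33&(10,31)&9&62&(22,3)&3&3, 11, 33\\
(6,13)&1&6, 26, 39&(14,3)&3&2, 21, 42&(22,7)&5&14, 77, 154\\
(6,17)&3&2, 51, 102&(14,5)&3&2, 35, 70&(22,17)&15&374\\
(6,19)&3&3, 19, 57&(14,13)&7&182&(26,5)&7&26\\
(6,23)&5&46, 69, 138&(14,19)&11&266&(33,2)&5&66\\
(6,25)&5&150&(15,2)&3&3, 10, 30&(33,5)&9&55\\
(6,41)&7&246&(15,7)&5&3, 7, 105&(33,7)&13&231\\
(6,43)&7&129&(15,8)&9&15&(34,3)&5&17\\
(6,47)&9&94&(15,11)&9&55&(35,2)&7&35\\
(6,71)&13&426&(15,13)&9&195&(35,3)&9&35\\
(10,3)&1&6, 10, 15&(15,17)&13&255&(38,3)&7&38\\
(10,7)&1&2, 7, 14&(21,2)&3&2, 21, 42&(39,4)&13&39\\
(10,9)&5&90&(21,4)&7&7&(46,5)&11&230\\
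(10,13)&3&10, 13, 130&&&&&&\\ \hline
\end{tabular}
\end{table}

\section{Background on Shimura curves}\label{sec:background}

We write $X=X_0^D(N)$ and $M=DN$. Let $g$ be the genus of $X$ and $r$ the number of
primes dividing $M$, so that $r\ge3$ when $N>1$. Put
\[
\mu=\mu(D,N)=\varphi(D)\psi(N),\qquad \psi(N)=N\prod_{p\mid N}(1+1/p).
\]
The genus formula \cite[Theorem 39.4.20]{Voi21} reads
\begin{equation}\label{eq:genus}
g=1+\frac{\mu}{12}-\frac{e_4}{4}-\frac{e_3}{3},\qquad
e_k=\prod_{p\mid D}\left(1-\leg{-k}{p}\right)\prod_{p\mid N}\left(1+\leg{-k}{p}\right),
\end{equation}
except that $e_4=0$ if $4\mid N$ and $e_3=0$ if $9\mid N$. It follows (see also
\cite{Voi09}) that $g\le1$ exactly when
\begin{gather}
N=1\text{ and }D\in\{6,10,14,15,21,22,33,34,46\},\quad\text{or}\label{eq:low1}\\
(D,N)\in\{(6,5),(6,7),(6,13),(10,3),(10,7)\}.\label{eq:low2}
\end{gather}

\subsection{The Atkin--Lehner group and CM points}

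The \textbf{Atkin--Lehner group} $W\cong(\Z/2\Z)^r$ acts faithfully on $X$ over $\Q$.
Its elements $w_m$ are indexed by the divisors $m$ of $M$ with $\gcd(m,M/m)=1$. For
$m>1$, let $n(m)$ be the number of geometric fixed points of $w_m$. Let $h(\Delta)$
be the class number of the quadratic order of discriminant $\Delta$.

\begin{theorem}[Eichler, Ogg {\cite[Theorem 2 and p.~283]{Ogg83}}]\label{thm:fixed}
We have
\[
n(m)=\sum_{\Delta}h(\Delta)\prod_{p\mid M/m}\nu_p(\Delta),
\]
where $\Delta$ takes the value $-4m$, and also $-m$ if $m\equiv3\pmod 4$, and also
$-4$ if $m=2$. The term indexed by $\Delta$ counts the fixed points with CM by the
order of discriminant $\Delta$. Here $\nu_p(\Delta)=1-\leg{\Delta}{p}$ for $p\mid D$
and $\nu_p(\Delta)=1+\leg{\Delta}{p}$ for $p\mid N$, with two exceptions:
\begin{enumerate}
\item if $m\equiv1\pmod4$ and $4\mid N$, then $\nu_2(-4m)=0$;
\item if $m\equiv3\pmod4$, then $\nu_2(-4m)$ equals $0$, $2$, $3+\leg{-m}{2}$ or
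$3+3\leg{-m}{2}$ according as $2\mid D$, $2\parallel N$, $4\parallel N$ or $8\mid N$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Shimura \cite{Shi67}; see also {\cite[\S5]{GR06}}]\label{thm:CM}
If $P\in X(\overline{\Q})$ has CM by an order $R$ of an imaginary quadratic field
$K$, then $K(P)$ is the ring class field of $R$. In particular
$\Gal(K(P)/K)\cong\Pic(R)$.
\end{theorem}

\subsection{Reduction modulo $p$}

For parts (1) and (2) of the next theorem see \cite{Buz97}, \cite[Appendix]{Helm07}
and \cite[\S3]{Cla09}. The lower bound in (1) comes from Eichler's mass formula
\cite[Chapter 25]{Voi21}. Part (3) is the theorem of \v{C}erednik and Drinfeld
\cite{BC91}.

\begin{theorem}\label{thm:reduction}
Let $p$ be a prime.
\begin{enumerate}
\item If $p\nmid M$, then $X$ has good reduction at $p$. The supersingular points of
$X_{\F_p}$ are defined over $\F_{p^2}$, and there are at least $(p-1)\mu/12$ of them.
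\item If $p\parallel N$, put $Y=X_0^D(N/p)$. Then $X$ has a semistable model over
$\Z_p$ whose special fiber consists of two copies of $Y_{\F_p}$, each supersingular
point of one being glued to its Frobenius conjugate on the other. The involution $w_p$
exchanges the two copies. The natural map $X\to Y$ is the identity on one copy and
Frobenius on the other.
\item If $p\mid D$, then $X_{\Q_p}$ is the unramified quadratic twist by $w_p$ of a
Mumford curve. In particular $X$ has semistable reduction, and its Jacobian has purely
toric reduction.
\end{enumerate}
\end{theorem}

The character group of the toric part of the reduced Jacobian is the first homology
group of the dual graph. Frobenius therefore acts on it as $-w_p$ in case (2) and as
$w_p$ in case (3).

\section{Involutions of algebraic curves}\label{sec:involutions}

We need two standard facts about models of curves.

\begin{theorem}\label{thm:models}\leavevmode
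\begin{enumerate}
\item \cite[Theorem 1.11]{DM69} The automorphism scheme of a stable curve of genus at
least $2$ is finite and unramified over the base. Over a discrete valuation ring,
automorphisms of the generic fiber thus extend to the stable model and act faithfully
on its special fiber.
\item \cite[Proposition 10.3.48]{Liu02} Over a discrete valuation ring, the quotient
of a projective semistable curve by a finite group is semistable, and it is smooth if
the curve is smooth.
\end{enumerate}
\end{theorem}

Most of the next lemma is well known: part (2) is \cite[Lemma 4.3]{BKS23}, and the
bound $16$ is in \cite[Lemma 5]{Rot02}. The improvement to $8$ is what will handle odd
$M$.

\begin{lemma}\label{lem:inv}
Let $\sigma$ be a bielliptic involution of a curve $C/\Q$ of genus $g\ge2$.
\begin{enumerate}
\item If $g\ge6$, then $\sigma$ is defined over $\Q$ and commutes with every
automorphism.
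\item Every involution $w\ne\sigma$ has at most $8$ fixed points.
\item If $G$ is an elementary abelian $2$-group of automorphisms containing $\sigma$,
then $|G|\le16$. If $C$ has good reduction at $2$, then $|G|\le8$.
\end{enumerate}
\end{lemma}

\begin{proof}
If two distinct involutions have quotients of genera $g_1$ and $g_2$, then
$g\le 2g_1+2g_2+1$ by the Castelnuovo--Severi inequality. So $\sigma$ is the only
bielliptic involution when $g\ge6$, which gives (1).

(2) Put $E=C/\langle\sigma\rangle$. If $g\ge6$, then $w$ induces a nontrivial
involution of $E$. This has at most $4$ fixed points, so $w$ has at most $8$. If
$g\le5$ and $w$ has more than $8$ fixed points, then Riemann--Hurwitz shows that
$g\ge4$ and that $C/\langle w\rangle$ has genus $0$. This contradicts
Castelnuovo--Severi.

(3) The group $G/\langle\sigma\rangle$ acts faithfully on $E$. In every
characteristic, $-1$ is the only involution of an elliptic curve that fixes the
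origin. So the translations in $G/\langle\sigma\rangle$ have index at most $2$, and
$|G|\le4\cdot\#E[2]\le16$. If $C$ has good reduction at $2$, then by
Theorem~\ref{thm:models} the group $G$ acts faithfully on $C_{\overline{\F}_2}$, and
the quotient of this curve by $\sigma$ still has genus one. The same argument applies,
but now $E$ has at most two points killed by $2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on $N>1$. In \S\ref{sec:aut} and \S\ref{sec:candidates} we assume that $X$
has a bielliptic involution $\sigma$.

\subsection{Bielliptic involutions are Atkin--Lehner involutions}\label{sec:aut}

\begin{lemma}\label{lem:commute}
Suppose that $g\ge6$, or that $g\ge2$ and $N$ is squarefree. Then $\sigma$ is defined
over $\Q$ and commutes with $W$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inv}(1) we may assume that $N$ is squarefree. Then $X$ has a stable
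model over $\Z$. By Theorem~\ref{thm:models}(1), $\sigma$ is defined over a number
field unramified at every prime, that is, over $\Q$ (compare \cite{Rib75}).

Let $\pi\colon J\to E$ be the map between the Jacobians of $X$ and
$X/\langle\sigma\rangle$. Then $\pi\pi^\vee=2$ and $\pi^\vee\pi=1+\sigma$. Since
automorphisms of $X$ act faithfully on $J$, it suffices to show that $\pi w_p=\pm\pi$
for each prime $p\mid M$. As a quotient of $J$, the curve $E$ is semistable at $p$.

Suppose that $E$ has multiplicative reduction. The map on character groups of tori
induced by $\pi$ commutes with Frobenius, which acts as $\pm1$ for $E$ and as
$\pm w_p$ for $J$. So one of the two maps $\pi w_p\mp\pi$ vanishes on the toric part.
It is then zero, because a nonzero map $J\to E$ has a section up to isogeny.

Suppose that $E$ has good reduction. Then $p\mid N$ by
Theorem~\ref{thm:reduction}(3). Let $A$ be the Jacobian of $Y=X_0^D(N/p)$, let
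$\alpha\colon J\to A$ be the natural map, and write $F$ for Frobenius. By
Theorem~\ref{thm:reduction}(2), the abelian part of the reduction of $J$ is
$A_{\F_p}^2$ with the product polarization, and $(\alpha,\alpha w_p)\colon J\to A^2$
induces on it the isogeny $\left(\begin{smallmatrix}1&F\\F&1\end{smallmatrix}\right)$.
The identity component of the kernel of $(\alpha,\alpha w_p)$ thus has toric
reduction, so $\pi$ kills it. Hence
\[
\pi=a\alpha+b\alpha w_p\qquad\text{with } a,b\in\Hom_\Q(A,E)\otimes\Q .
\]
The two components of $\pi$ on $A_{\F_p}^2$ are $\pi_1=a+Fb$ and $\pi_2=Fa+b$. The
integers $d_i=\pi_i\pi_i^\vee$ are the degrees of the corresponding maps
$Y_{\overline{\F}_p}\to E_{\overline{\F}_p}$, and $d_1+d_2=\pi\pi^\vee=2$.

The elements $aa^\vee$, $bb^\vee$ and $ab^\vee=ba^\vee$ lie in
$\End_\Q(E)\otimes\Q=\Q$, whereas $F$, which has degree $p$ on $E_{\F_p}$, is not
rational. If $\pi_1=0$, then $ab^\vee=-Fbb^\vee$ forces $b=0$ and then $a=0$, which is
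absurd. Likewise $\pi_2\ne0$. So $d_1=d_2=1$. In particular $Y$ has genus one, and $a$
and $b$ are proportional over $\Q$. Finally
\[
0=d_2-d_1=(p-1)(aa^\vee-bb^\vee),
\]
so $a=\pm b$ and $\pi w_p=\pm\pi$.
\end{proof}

\begin{remark}
For squarefree $N$ the lemma is also immediate from \cite[Proposition 1.5]{KR08},
which is used in \cite{PS24}. The proof in the arXiv version of \cite{KR08} takes
$\End(J)\otimes\Q$ to be a product of fields. This fails when $J$ has an old part, as
for $(D,N)=(14,3)$, so we have argued directly.
\end{remark}

\begin{proposition}\label{prop:AL}
Under the hypotheses of Lemma~\ref{lem:commute}, if $8\nmid N$ then $\sigma\in W$.
\end{proposition}

\begin{proof}
The group $G=\langle W,\sigma\rangle$ is an elementary abelian $2$-group acting over
$\Q$, and we must show that $|G|\le2^r$.

If $M$ is odd, then $X$ has good reduction at $2$, and $|G|\le8\le2^r$ by
Lemma~\ref{lem:inv}(3).

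If $M$ is even, put $R=\Z[\sqrt{-M}]$. The set $S$ of fixed points of $w_M$ consists
of $h(-4M)$ points with CM by $R$. By Theorem~\ref{thm:CM}, the Galois action of
$\Pic(R)$ on $S$ is simply transitive. The group $G$ acts on $S$ and commutes with
this action. Since $\Pic(R)$ is abelian, $G$ therefore acts through a homomorphism
\[
G\longrightarrow\Pic(R)[2].
\]
The kernel fixes a point of $X$, so it is cyclic and equals $\langle w_M\rangle$. As
$M$ is even and $8\nmid M$, genus theory gives $\#\Pic(R)[2]=2^{r-1}$
\cite[Proposition 3.11]{Cox}. Hence $|G|\le2^r$.
\end{proof}

\subsection{Candidate pairs}\label{sec:candidates}

\begin{lemma}\label{lem:good}
We have $r\le4$. Moreover, $\mu\le216$, $192$, $216$, $256$ or $345$ according as the
least prime $\ell\nmid M$ is $2$, $3$, $5$, $7$ or $11$.
\end{lemma}

\begin{proof}
If $g\le5$, then $\mu\le48+7\cdot2^r$ by \eqref{eq:genus}. For $r\ge5$ this
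contradicts $\mu\ge\prod_{p\mid M}(p-1)\ge15\cdot2^r$. So $r\le4$ and $\mu\le160$.

If $g\ge6$, then $r\le4$ by Lemma~\ref{lem:inv}(1) and (3). Since $\sigma$ is defined
over $\Q$, Theorem~\ref{thm:models} makes $X_{\F_\ell}$ a double cover of a genus one
curve over $\F_\ell$. By Theorem~\ref{thm:reduction}(1) and Hasse's bound,
\[
(\ell-1)\mu/12\le\#X(\F_{\ell^2})\le2(\ell+1)^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bad}
If $p\parallel N$ and $Y=X_0^D(N/p)$ has genus at least $2$, then
$(p-1)\,\mu(D,N/p)\le48$.
\end{lemma}

\begin{proof}
The model of Theorem~\ref{thm:reduction}(2) is stable, and the two components of its
special fiber meet in $s\ge(p-1)\mu(D,N/p)/12$ points. After a finite base extension
$\sigma$ acts on this model, and the special fiber $Z$ of the quotient is a semistable
curve of arithmetic genus one. If $\sigma$ exchanged the components, then $Z$ would be
birational to the reduction of $Y$, whose genus is too large. So $Z$ has two
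components, which meet in at least $s/2$ points. This gives $s/2\le2$.
\end{proof}

Since $r\le4$ and $N>1$, the discriminant $D$ is a product of two primes, and $N$ has
one or two prime factors. The two lemmas leave the following $110$ \textbf{candidate
pairs}.

\smallskip\noindent
(a) \emph{$N$ is prime and $D$ is in \eqref{eq:low1}.} Lemma~\ref{lem:good} leaves the
$75$ pairs with
\[
\begin{array}{c|ccccccccc}
D&6&10&14&15&21&22&33&34&46\\ \hline
N\le&107&47&31&23&17&17&7&11&7
\end{array}
\]

\smallskip\noindent
(b) \emph{$N$ is prime and $D$ is not in \eqref{eq:low1}.} Lemma~\ref{lem:bad} gives
$(N-1)\varphi(D)\le48$. This leaves $11$ pairs: $N=2$ with
$D\in\{35,39,51,55,57,65,69\}$, $N=3$ with $D\in\{26,35,38\}$, and $(26,5)$.

\smallskip\noindent
(c) \emph{$N$ is a higher power of a prime.} Lemma~\ref{lem:good} leaves the $21$
pairs
\[
\begin{array}{c|c|c|c|c|c|c|c}
N&4&8&16&9&27&25&49\\ \hline
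D&15,21,33,35,39,51,57&15,21&15&10,14,22,26,34,38&10,14&6,14&6
\end{array}
\]

\smallskip\noindent
(d) \emph{$N$ has two prime factors.} Some prime $p$ divides $N$ exactly. Otherwise
$\psi(N)\ge72$, so $\mu\le345$ forces $D\in\{6,10\}$; but then $N$ is odd and
$\psi(N)\ge360$. Now $(p-1)\mu(D,N/p)>\prod_{q\mid M}(q-1)\ge48$, so $(D,N/p)$ is in
\eqref{eq:low2} by Lemma~\ref{lem:bad}. Thus $N/p$ is prime, and by symmetry $(D,p)$
is also in \eqref{eq:low2}. Lemma~\ref{lem:good} excludes $(6,91)$, which leaves
$(6,35)$, $(6,65)$ and $(10,21)$.

\subsection{Counting fixed points}\label{sec:count}

Evaluating \eqref{eq:genus} and Theorem~\ref{thm:fixed} divides the candidate pairs
into three groups.

For the $24$ pairs of Table~\ref{tab:answer} with $g\ge7$, the listed $m$ has
$n(m)=2g-2>8$. So $w_m$ is bielliptic, and by Lemma~\ref{lem:inv}(2) it is the only
bielliptic involution.

For the $52$ pairs of Table~\ref{tab:large}, the listed $m$ has $n(m)>8$ and
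$n(m)\ne2g-2$. By Lemma~\ref{lem:inv}(2) there is no bielliptic involution.

For the other $34$ pairs, Table~\ref{tab:small} gives every nonzero $n(m)$. The
solutions of $n(m)=2g-2$ are exactly those of Table~\ref{tab:answer}. If $g=1$ there
are three solutions, and they account for all bielliptic involutions, since these are
the translations by the three points of order $2$. If $g\ge2$, then
Proposition~\ref{prop:AL} applies to every pair in Table~\ref{tab:small} except
$(6,25)$ and $(10,9)$. This proves Theorem~\ref{thm:main}. \qed

\begin{table}[ht]
\caption{Candidate pairs excluded by one value of $n(m)$}\label{tab:large}
\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|c|r|c||l|c|r|c||l|c|r|c|}\hline
$(D,N)$&$2g-2$&$m$&$n(m)$&$(D,N)$&$2g-2$&$m$&$n(m)$&$(D,N)$&$2g-2$&$m$&$n(m)$\\ \hline
(6,29)&8&174&12&(10,23)&16&230&20&(22,5)&8&110&12\\
(6,31)&8&186&12&(10,27)&24&270&12&(22,13)&16&26&12\\
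(6,37)&8&222&12&(10,37)&20&185&16&(26,3)&8&26&12\\
(6,49)&16&294&12&(10,41)&28&410&16&(26,9)&24&26&12\\
(6,53)&16&106&12&(10,43)&24&430&12&(34,5)&16&170&12\\
(6,59)&20&118&12&(10,47)&32&470&20&(34,9)&32&306&16\\
(6,61)&16&61&12&(14,23)&24&161&16&(34,11)&32&374&28\\
(6,65)&24&390&16&(14,25)&28&50&12&(35,4)&24&7&12\\
(6,67)&20&201&12&(14,27)&36&189&12&(38,9)&36&38&12\\
(6,79)&24&237&12&(14,29)&28&29&12&(39,2)&12&39&16\\
(6,83)&28&166&20&(14,31)&32&434&24&(46,7)&24&161&16\\
(6,89)&28&178&16&(15,4)&8&15&12&(51,2)&16&51&12\\
(6,97)&28&582&16&(15,16)&32&15&16&(51,4)&32&51&12\\
(6,101)&32&202&12&(15,19)&24&285&16&(55,2)&20&55&16\\
(6,103)&32&309&12&(15,23)&32&115&16&(57,2)&16&19&12\\
(6,107)&36&214&12&(21,8)&24&7&16&(57,4)&36&19&12\\
(10,11)&8&110&12&(21,13)&24&39&16&&&&\\
(10,19)&8&38&12&(21,17)&32&51&16&&&&\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The remaining candidate pairs; $n(m)=0$ for every $m$ not shown}
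\label{tab:small}
\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|r|l|l||l|r|l|l|}\hline
$(D,N)$&$g$&$n(m)=4$&$n(m)=8$&$(D,N)$&$g$&$n(m)=4$&$n(m)=8$\\ \hline
(6,5)&1&2, 6, 10, 30&&(22,7)&5&&14, 77, 154\\
(6,7)&1&3, 6, 21, 42&&(33,2)&5&2, 3, 22, 33&66\\
(6,13)&1&2, 3, 13, 78&&(34,3)&5&3, 6, 51, 102&17\\
(10,3)&1&2, 3, 5, 30&&(6,25)&5&2, 6, 25, 75&150\\
(10,7)&1&5, 10, 35, 70&&(10,9)&5&2, 5, 18, 45&90\\
(6,11)&3&6, 22, 33&66&(14,9)&7&2, 9, 18&14, 126\\
(6,17)&3&2, 51, 102&34&(14,11)&7&2, 11, 22&77, 154\\
(6,19)&3&3, 19, 57&114&(46,3)&7&2, 3, 6&69, 138\\
(10,13)&3&10, 13, 130&65&(6,35)&9&&6, 10, 21, 70, 105, 210\\
(14,3)&3&2, 21, 42&14&(10,21)&9&&3, 5, 35, 42, 105, 210\\
(14,5)&3&2, 35, 70&14&(14,17)&9&&2, 238\\
(15,2)&3&3, 10, 30&15&(34,7)&9&&14, 17, 34, 238\\
(21,2)&3&2, 21, 42&7&(6,73)&11&2, 3, 6&73, 219, 438\\
(22,3)&3&3, 11, 33&66&(22,9)&11&9, 11, 99&198\\
(6,23)&5&&46, 69, 138&(33,4)&11&3, 4, 12&132\\
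(15,7)&5&&3, 7, 105&(69,2)&11&2, 3, 6&46, 69, 138\\
(21,5)&5&&15, 21, 105&(65,2)&13&2, 5, 13, 130&65\\ \hline
\end{tabular}
\end{table}

\begin{remark}
The tables use only Kronecker symbols and the following class numbers $h$ of fields
$\Q(\sqrt{-d})$. Each can be checked by counting reduced forms, and those with $d<500$
are tabulated in \cite{BS66}.
\[
\begin{array}{r|l}
h&d\\ \hline
1&1,2,3,7,11,19\\
2&5,6,10,13,15,22,35,51,115\\
4&14,17,21,30,33,34,39,42,46,55,57,70,73,78,102,130,195,219\\
6&26,29,38,61,106,118,202,214\\
8&62,65,66,69,77,94,105,114,138,154,178,210,238,438\\
10&166\\
12&110,129,170,174,182,186,201,222,231,237,246,255,309,430\\
16&161,185,285,390,410,582\\
20&230,266,290,470\\
24&426,434\\
28&374
\end{array}
\]
The order $R$ of conductor $f$ in a field $K$ of discriminant $\Delta$ has class number
\[
\frac{h(\Delta)f}{[\mathcal O_K^\times:R^\times]}
\prod_{p\mid f}\left(1-\leg{\Delta}{p}\frac1p\right)
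\]
by \cite[Theorem 7.24]{Cox}. For example, on $X_0^{21}(8)$ we find
$n(7)=h(-7)\cdot2\cdot2+h(-28)\cdot6\cdot2=16$. As a check, Riemann--Hurwitz for
$X\to X/W$ requires $\sum_m n(m)\equiv2g-2\pmod{2^{r+1}}$, and this holds for every
pair in Table~\ref{tab:small}.
\end{remark}

\begin{remark}
The pair $(10,9)$ is a true exception, because of extra automorphisms like those of
$X_0(N)$ for $9\mid N$ \cite{AL70}. Let $\mathcal O$ be a maximal order of
discriminant $10$, so that $\mathcal O/3\mathcal O\cong M_2(\F_3)$. The elements that
are diagonal modulo $3$ form an Eichler order of level $9$, and such an element is
$\pm1$ modulo $3$ whenever its norm is $1$ modulo $3$. Hence
$\mathrm{PSL}_2(\F_3)\cong A_4$ acts on $X_0^{10}(9)_{\overline\Q}$ and commutes with
$w_{10}$. One of its three involutions is $w_9$. So $w_{90}=w_9w_{10}$ has three
conjugates under $A_4$. All are bielliptic, and by Table~\ref{tab:small} only one lies
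in $W$. We make no further claim about $(6,25)$.
\end{remark}

\end{document}
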